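# The local −3/2 law for rarity times: finite variance, arbitrary noise, and the near-critical crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrière, Guionnet and Kurkova stated that the time a neutral population spends in rarity equals $n$ with probability $n^{-3/2+o(1)}$. We obtain the exact local asymptotics under finite variance alone, uniformly in the initial density and across the near-critical window. The asymptotics hold on every growing time window for every noise law. They hold at single times for all admissible growth functions if and only if the noise law is not singular. We also prove a local first-passage theorem for Lamperti chains with general state-dependent jumps.

## 1. Introduction

Consider the population model $X_{k+1}=X_kf(X_k)e^{r+Y_k}$, with $f(0+)=1$ and i.i.d. centred noise $Y_k$. The intrinsic growth rate is $e^r$, so $r=0$ is the neutral case. Fix a rarity threshold $x_*$ and put
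$$Z_k=\ln(x_*/X_k),\qquad g(z)=-\ln f(x_*e^{-z}),\qquad \xi_{k+1}=-Y_k.$$
Then
$$Z_{k+1}=Z_k+g(Z_k)-r+\xi_{k+1},\qquad Z_0=z>0,\tag{1}$$
and the time of rarity is $\tau=\inf\{k:Z_k\le0\}$.

### Previous results

The main theorem of [FGK] (Theorem 5.1) assumes $r=0$, $E|Y|^{2+\delta}<\infty$ and $f(x)=1+o(|\ln x|^{-1-\delta})$. Using [AIM], it shows that $E_z\tau^a=O(z^{2a+\varepsilon})$ for $a<1/2$, and that $E_z\tau^a=\infty$ for $a>1/2$.

It also asserts upper and lower bounds $n^{-3/2\pm\varepsilon}$ for $P_z(\tau=n)$. These do not follow from the moment estimates. The lower bound is in fact false as stated: take $f=1$ near $0$ and $Y=\pm1$. The authors leave open how to recover the exponent $-3/2$ as $r\to0$.

The strongest related results that I know are the following.

* **Tails.** Denisov, Korshunov and Wachtel [DKW] obtain exact asymptotics of $P_z(\tau>n)$ for chains with asymptotically zero drift, under rate conditions on the drift. See also [DW, §8]. Tail asymptotics do not control $P_z(\tau=n)$.
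* **Local laws for random walks.** For $g\equiv0$ and $r=0$, the asymptotics of $P_z(\tau=n)$ are due to Eppel [E], Vatutin and Wachtel [VW], and Doney [D], for non-lattice or aperiodic lattice steps. They rest on fluctuation identities, which are not available for (1).
* **Local laws with state-dependent drift.** Alexander [A, Theorem 2.1] treats nearest-neighbour walks with drift $\mu/z+o(1/z)$, using properties special to birth–death chains.
* **Small drift.** Wachtel [W] describes the crossover of the tail for random walks. An exponential cutoff of the $-3/2$ law is predicted in the physics literature on on–off intermittency [HPH].

### New results

We assume:

* **(H1)** $E\xi=0$ and $0<\sigma^2=E\xi^2<\infty$.
* **(H2)** $g$ is Borel and $|g|\le p$, where $p:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable.
* **(H3)** $P(\xi+\sup g<0)>0$ and $P(\xi+\inf g>0)>0$.

For nondegenerate noise, the hypotheses of [FGK] imply (H1) and (H2). Condition (H3) excludes traps. It holds for every sufficiently small threshold, and for every threshold if the noise is unbounded in both directions.

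Write $\Pi_z(R)=P_z(\max_{k<\tau}Z_k>R)$. A law is *non-singular* if it has a nonzero absolutely continuous component.

**Theorem 1.** Assume (H1)–(H3). There are $r_0>0$ and functions $V_r$, $|r|\le r_0$, such that $V_r(z)\asymp1+z$, $V_r(z)/z\to1$ as $(z,r)\to(\infty,0)$, $V_0(z)=\lim_{R\to\infty}R\,\Pi_z(R)$, and the following holds. Put
$$\Lambda_r(z,n)=\frac{V_r(z)}{\sigma\sqrt{2\pi}\;n^{3/2}}\exp\Big(-\frac{(z-rn)^2}{2\sigma^2n}\Big).$$
Fix $K<\infty$ and let $|r|\le\min(r_0,K/\sqrt n)$.

**(a)** For all $z>0$ and $n\ge1$,
$$P_z(\tau=n)\le C_K\min\{(1+z)n^{-3/2},\,n^{-1}\}.$$

**(b)** If $\ell=\ell_n\to\infty$, however slowly, and $\ell=o(n)$, then uniformly in $r$ and in $0<z\le K\sqrt n$,
$$P_z(n\le\tau<n+\ell)\sim\ell\,\Lambda_r(z,n).$$

**(c)** If the law of $\xi$ is non-singular, then with the same uniformity
$$P_z(\tau=n)\sim\Lambda_r(z,n).$$

For fixed $z$ the local law is therefore a multiple of $n^{-3/2}e^{-r^2n/2\sigma^2}$, which answers the question in [FGK]. The estimates depend on $g$ only through $p$ and the bounds in (H3), so they remain uniform as $x_*$ decreases. If $g$ is continuous and $\xi$ has no atoms, we also show that $V_r(z)\to V_0(z)$ as $r\to0$.

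Neither $\ell\to\infty$ in (b) nor non-singularity in (c) can be dropped.

**Theorem 2.** Let $\xi$ have any singular law satisfying (H1), let $r=0$, and fix $\ell\ge1$. There is a Borel function $g(z)=O(e^{-z})$ satisfying (H2) and (H3) such that, for almost every $z$, the relation $P_z(n\le\tau<n+\ell)\sim\ell\Lambda_0(z,n)$ is false.

The last theorem goes beyond (H2) and beyond additive noise. Let $Z$ be a Markov chain on a Borel subset of $\mathbb R$ that is unbounded above. Let $\Delta(z)$ be its jump from $z$, and put $m_i(z)=E\Delta(z)^i$. The killed operator $QF(z)=E_z[F(Z_1);Z_1>0]$ acts on bounded Borel functions of the positive states, with the supremum norm. Assume:

* **(L1)** The family $\{\Delta(z)^2\}_{z>0}$ is uniformly integrable. For some $v_0,C_0>0$, some $\kappa\in(0,\frac12)$ and all large $z$,
$$\operatorname{Var}\Delta(z)\ge v_0,\qquad |m_1(z)|\le C_0/z,\qquad 2zm_1(z)\le(1-2\kappa)m_2(z).$$
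* **(L2)** For each $L$ there are $m$ and $c>0$ with $P_z(\tau\le m)\ge c$ for $0<z\le L$.
* **(L3)** For each $L$ there are $m$ and $c>0$ such that the laws of $Z_m$ under $P_z$ and $P_{z'}$ have a common part of mass $c$, whenever $z,z'$ are large and $|z-z'|\le L$.

**Theorem 3.** Assume (L1)–(L3).

**(a)** $\|Q^n(I-Q)\|\le C/n$.

**(b)** Suppose also that $zm_1(z)\to\mu$ and $m_2(z)\to\sigma^2$, and put $\alpha=\frac12-\mu/\sigma^2>0$. Suppose that $\{|\Delta(z)|^b\}_{z>0}$ is uniformly integrable for some $b\ge2$ with $b>2\alpha$. (For $\alpha<1$ this is no extra assumption.) Fix $z$ with $\Pi_z(R)>0$ for all $R$. Then $\Pi_z$ is regularly varying with index $-2\alpha$, and
$$P_z(\tau=n)\sim\frac\alpha n\,P_z(\tau>n)\sim\frac{\Pi_z(\sigma\sqrt{2n})}{\Gamma(\alpha)\,n}.$$
More generally, let $F(n)=P_z(\tau>n)$ and $\nabla F(n)=F(n)-F(n+1)$. For every $j\ge1$,
$$\nabla^jF(n)\sim\alpha(\alpha+1)\cdots(\alpha+j-1)\,n^{-j}F(n).$$

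This extends Alexander's local law for the excursion length to unbounded, state-dependent, real-valued jumps. No rate of convergence is assumed for $zm_1$ or $m_2$.

In the population model, take $r=0$, non-singular noise with the stated moment, $g$ bounded, and (H3). If $|\ln x|\ln f(x)\to-\mu$ with $\mu<\sigma^2/2$, then $P_z(\tau=n)$ is regularly varying with index $-3/2+\mu/\sigma^2$. So the exponent $-3/2$ persists when $f=1+o(1/|\ln x|)$, and $o$ cannot be replaced by $O$.

**Methods.** The main new ingredient is the multiscale estimate of Section 4. It splits a short time window into mean-zero pieces, in the manner of Littlewood–Paley theory. Lemma 4 is Lamperti's Lyapunov method [L]. Cutting the path at a small multiple of $\sqrt n$ is a standard device, used for instance in [A]. The step from coupling to Theorem 3(a) is a discrete relative of Kato's analyticity criterion [K].

Constants $c,C$ may change from line to line. They may depend on $K$ and on test functions, but not on $n$ or $r$. Except in Section 7, they do not depend on $z$.

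## 2. Absorption and coupling

In this section the chain is stopped at $\tau$ and satisfies (L1) and (L2). We allow it to depend on a small parameter $r$. In that case we add $|r|$ and $2|r|z$, respectively, to the right sides of the last two inequalities in (L1), and we require all conditions uniformly in $r$.

The model (1) is of this form: $zp(z)\to0$, and (H3) gives (L2) for small $r$.

If $\xi$ is non-singular, the model also satisfies (L3). Indeed, the law of $\xi$ then dominates a nonzero compactly supported density $\varphi$. By continuity of translation in $L^1$, there is $a>0$ with $\int\varphi(x)\wedge\varphi(x+u)\,dx\ge c$ for $|u|\le2a$. So, at heights where $|g|\le a/2$, we can couple one step of two copies such that, with probability at least $c$, both jumps are bounded and the gap decreases by $\min(a,\text{gap})$. Repeat this $\lceil L/a\rceil$ times.

**Lemma 4.** Let $D_k$ be an adapted process, $\zeta$ a stopping time, $0<\kappa<1$ and $\beta=\kappa/2$. Suppose that on $\{k<\zeta,\ L_0<|D_k|\le R\}$ the conditional law of $\Delta=D_{k+1}-D_k$ lies in a fixed family with uniformly integrable squares, and satisfies
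$$E\Delta^2\ge v_0,\qquad 2D_kE\Delta\le(1-\kappa)E\Delta^2.$$
Then there are $L\ge L_0$ and $C$, independent of $R$, such that $\vartheta=\inf\{k:|D_k|\le L\}$ satisfies
$$P(\vartheta\wedge\zeta>R^2)\le C(|D_0|/R)^\beta.$$

*Proof.* For all real $u$,
$$|1+u|^\beta\le1+\beta u-\tfrac12\beta(1-\beta)u^2+Cu^2\min(|u|,1).$$
Take $u=\Delta/D_k$. By uniform integrability, if $L$ is large, then $|D_k|^\beta$ has conditional drift at most $-c|D_k|^{\beta-2}$ before the time $T=\vartheta\wedge\zeta\wedge\inf\{k:|D_k|>R\}$. Optional stopping gives
$$R^\beta P(|D_T|>R)+cR^{\beta-2}ET\le|D_0|^\beta.$$
Now apply Markov's inequality to $T$. ∎

**Lemma 5.** For each $\varepsilon>0$ there is $H$ such that $P_z(\tau>Hy^2)\le\varepsilon$ whenever $0<z\le y$, $y\ge1$ and $H|r|y\le1$.

*Proof.* Lemma 4 applies to $D=Z$ and $\zeta=\tau$ provided $2|r|R\le\kappa v_0$. Run the chain in rounds. In each round, wait until $Z\le L$ and then take $m$ more steps, with $m$ as in (L2).

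Each round ends in absorption with conditional probability at least $c$. At its end, $|Z|^\beta$ has bounded conditional mean. Hence
$$P_z\big(\tau>J(R^2+m)\big)\le(1-c)^J+C(y^\beta+J)R^{-\beta}.$$
Choose $J$ large, then $R/y$ large, then $H$ large. ∎

We also need a maximal inequality. Suppose that $|m_1|\le C_1/N$ on $(N,\infty)$. For $z\ge2N$ and $0<a\le N$,
$$P_z\Big(\max_{j\le k}|Z_j-z|\ge a\Big)\le Ck/a^2.\tag{2}$$
This is trivial if $k>a^2/(2C_1)$. Otherwise the drift accumulated before the displacement reaches $a$ is at most $a/2$, and Doob's inequality applies to the martingale part.

**Lemma 6.** Assume also (L3). For all $\varepsilon,K>0$ there are $\gamma>0$ and $n_0$ such that
$$\|Q^n-Q^{n+k}\|\le\varepsilon\qquad\text{for } n\ge n_0,\quad 0\le k\le\gamma n,\quad |r|\le K/\sqrt n.$$

*Proof.* By Lemma 5 there is $\theta\in(0,1)$ such that, with $N=\theta\sqrt n$ and $n$ large, $P_z(\tau>n)\le\varepsilon$ for $z\le3N$. It remains to treat $z>3N$. Above $N$ we have $|m_1|\le C_1/N$, where $C_1=C_0+K$.

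First couple two copies started at $y,y'\ge2N$ with $|y-y'|\le a'N$. In each round, run them independently until their difference $D$ satisfies $|D|\le L$. Then use (L3) to try to make them meet in $m$ steps. Once they meet, they move together.

Let $\zeta$ be the first time either copy is at most $N$, and let $R=aN$ with $a\le v_0/(4C_1)$. In the independent phases before $\zeta$, the increments of $D$ have second moment at least $2v_0$ and mean at most $2C_1/N$ in absolute value. So Lemma 4 applies with $\kappa=1/2$, and this fixes $L$. After each attempt, $|D|^\beta$ has bounded conditional mean.

By Lemma 4 and (2), the probability that the copies fail to meet before $\zeta$ and by time $J(R^2+m)$ is at most
$$(1-c)^J+C\big((a'/a)^\beta+JR^{-\beta}\big)+CJ(R^2+m)/N^2.$$
Choose $J$ large, then $a$ small, then $a'$ small, then $n$ large. The bound is then at most $\varepsilon$, and $J(R^2+m)\le n$. Thus $|Q^nF(y)-Q^nF(y')|\le2\varepsilon$ for $|F|\le1$.

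By (2), a chain started at $z>3N$ stays within $a'N$ of $z$ for $\gamma n$ steps with probability at least $1-\varepsilon$, if $\gamma$ is small. Conditioning at time $k$ gives $|Q^{n+k}F(z)-Q^nF(z)|\le4\varepsilon$. Since $\varepsilon$ was arbitrary, the lemma follows. ∎

## 3. The prefactor and the tail

In Sections 3–6 we study (1). By rescaling we take $\sigma=1$, and we assume $|r|\le r_0\le1$. Define
$$B=p(0)+1,\qquad\eta=|\xi|+B,\qquad q(y)=p(y)+E[\eta;\eta\ge y].$$
The function $q$ is nonincreasing, and it is integrable because $E\eta^2<\infty$.

For a step from $y>0$, write $y'=y+g(y)-r+\xi$ and $\Delta=(y')^+-y$. Then
$$|\Delta|\le\eta,\qquad E|\Delta-\xi|\le q(y)+|r|.\tag{3}$$

Errors at spatial scale $s\ge1$ will be measured by
$$e(s)=\frac1s+\int_0^\infty\frac{s^2y\,q(y)}{(s+y)^3}\,dy+E\Big[\eta^2\min\Big\{\frac\eta s,\sqrt{\frac s\eta}\Big\}\Big],\qquad\delta(s)=\sum_{j\ge0}e(2^js).$$
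Summing geometric series gives
$$\delta(s)\le\frac2s+C\int_0^\infty q(y)\min(1,y/s)\,dy+CE[\eta^2\min(1,\eta/s)].$$
Hence $\delta$ is bounded and $\delta(s)\to0$ as $s\to\infty$.

Let $H$ be given by Lemma 5 for $\varepsilon=1/2$, and put $c_0=1/H$. For $1\le y\le c_0/|r|$, the strong Markov property bounds the expected number of visits to $(0,y]$ before $\tau$ by $Cy^2$. Decompose space dyadically. For nonincreasing $F\ge0$ and $1\le R\le c_0/|r|$, this gives
$$E_z\sum_{k<\tau}F(Z_k)\mathbf 1\{Z_k\le R\}\le C\Big(F(0)+\int_0^RyF(y)\,dy\Big).\tag{4}$$
For $F=q$ the right side is at most $CRe(R)$.

Let $S(R)=\inf\{k\ge0:Z_k\notin(0,R]\}$ and $U(R)=E_zZ_{S(R)}^+$. Clearly $\Pi_z(R)\le U(R)/R$. For $1\le R\le R'\le2R\le c_0/|r|$, optional stopping together with (3) and (4) gives
$$|U(R')-U(R)|\le C\,\Pi_z(R)\big(Re(R)+|r|R^2\big)\le CU(R)\big(e(R)+|r|R\big).$$
Iterating, for $1\le R\le R'\le c_0/(2|r|)$ we obtain
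$$|U(R')-U(R)|\le CU(R)\big(\delta(R)+|r|R'\big).\tag{5}$$

Choose $R_0$ large and $c_1$ small so that $U(R)\ge U(R_0)/2$ for $R_0\le R\le c_1/|r|$. We have $U(1)\le z+C$, and $U(R)=z$ if $R<z$. By (H3), $U(R_0)\ge c$ for $z\le R_0$. Therefore $U(R)\asymp1+z$ for $R_0\le R\le c_1/|r|$.

For $r_0$ small, define
$$V_r(z)=U(|r|^{-1/2})\quad(r\ne0),\qquad V_0(z)=\lim_{R\to\infty}U(R).$$
The limit exists by (5), and $V_r(z)\asymp1+z$. Taking $R=\min(z/2,|r|^{-1/2})$ in (5) shows that $V_r(z)/z\to1$ as $(z,r)\to(\infty,0)$.

Suppose for a moment that $g$ is continuous and $\xi$ has no atoms, and fix $R>z$. The path with $r=0$ almost surely avoids the points $0$ and $R$. So, with common noise, $Z^+_{S(R)}$ is almost surely continuous at $r=0$. Its second moment is at most $E_zS(R)\,E(R+\eta)^2$, which is bounded. Hence $U(R)$ is continuous at $r=0$, and (5) gives $V_r(z)\to V_0(z)$.

We return to the general case. Splitting $S(R)$ at dyadic levels gives
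$$E_zS(R)\le C+C\sum_{1\le 2^j\le R}4^j\,\Pi_z(2^j)\le C(1+z)R,\qquad1\le R\le c_1/|r|.\tag{6}$$
Now use $P_z(\tau>n)\le\Pi_z(R)+E_zS(R)/n$ with $R=c\sqrt n$. For $|r|\le K/\sqrt n$ we get
$$P_z(\tau>n)\le C(1+z)/\sqrt n.\tag{7}$$

Next let $R\to\infty$ with $z\le R\le c_1/|r|$, and write $S=S(R)$. For fixed $\lambda>0$, (6) gives
$$E_z[Z_S-R;\ Z_S>(1+\lambda)R]\le E_zS\cdot E[\eta;\eta>\lambda R]=o(1+z).$$
Consequently
$$R\,\Pi_z(R)\sim U(R),\qquad\text{and}\quad Z_S/R\to1\text{ in probability given }Z_S>R.\tag{8}$$
In particular $V_0(z)=\lim R\,\Pi_z(R)$.

By compactness, the uniform statements of Theorem 1 need only be proved along sequences with
$$n\to\infty,\qquad z/\sqrt n\to x\in[0,\infty),\qquad r\sqrt n\to\nu\in\mathbb R.\tag{9}$$
With $\nu^-=\max(-\nu,0)$, put
$$\chi_x(t)=\frac{e^{-(x-\nu t)^2/2t}}{\sqrt{2\pi}\,t^{3/2}},\qquad\Phi_x(t)=\int_t^\infty\chi_x(u)\,du+\int_0^{2\nu^-}e^{-xy}\,dy.$$
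For $x>0$, the quantity $x\Phi_x(t)$ is the probability that Brownian motion with drift $-\nu$, started at $x$, stays positive until time $t$.

**Proposition 7.** Along (9), $\sqrt n\,P_z(\tau>tn)/V_r(z)\to\Phi_x(t)$ for every $t>0$.

*Proof.* First let $x>0$, so that $V_r(z)\sim z$. By (4) with $R=c\sqrt n$,
$$E_z\sum_{k<\tau\wedge tn}|g(Z_k)|\le CRe(R)+(tn+1)p(R)=o(\sqrt n).$$
So the claim follows from Donsker's theorem and the almost sure continuity of the Brownian first-passage functional.

Now let $x=0$. Take $R=\theta\sqrt n$ with $\theta$ small, and $S=S(R)$. The strong Markov property gives
$$E_z[P_{Z_S}(\tau>tn);Z_S>R]\le P_z(\tau>tn)\le P_z(S>\sqrt\theta\,n)+E_z[P_{Z_S}(\tau>(t-\sqrt\theta)n);Z_S>R].$$
By (6), $P_z(S>\sqrt\theta\,n)\le C\sqrt\theta\,V_r(z)/\sqrt n$. By (5) and (8),
$$R\,\Pi_z(R)/V_r(z)=1+O(\theta)+o(1).$$
Apply the first case from the point $Z_S$, using (8). All limit points of $\sqrt nP_z(\tau>tn)/V_r(z)$ then lie between
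$$(1-C\theta)\Phi_\theta(t)\quad\text{and}\quad(1+C\theta)\Phi_\theta(t-\sqrt\theta)+C\sqrt\theta.$$
Let $\theta\to0$. ∎

For $r=0$ this gives $P_z(\tau>n)\sim V_0(z)\sqrt{2/(\pi n)}$, and hence $E_z\tau^{1/2}=\infty$. Since (7) supplies uniform integrability, it also gives
$$E_z\tau^a\sim\pi^{-1/2}\,\Gamma(\tfrac12-a)\,(z^2/2)^a\qquad(z\to\infty,\ 0<a<\tfrac12).$$
This sharpens both moment statements of [FGK].

## 4. Comparing short and long time windows

For a function $\phi$ put $\phi_s(u)=s^{-2}\phi(u/s^2)$. Define
$$M_s(n)=s^{-2}\sup_{z>0,\ u\ge n}P_z(u\le\tau\le u+s^2).$$
Fix $s_*\ge4B$ such that $E[\xi^2;\eta\le s_*/2]\ge1/2$.

**Proposition 8.** Let $\phi\in C_c^\infty(\mathbb R)$ and $|r|\le K/\sqrt n$. Let $s_j=2^js_0$, where $s_*\le s_0\le s_J\le\sqrt n$. For all $z>0$ and $t\ge2n$,
$$\big|E_z\phi_{s_0}(t-\tau)-E_z\phi_{s_J}(t-\tau)\big|\le C\Big(M_{s_0}(n)+\frac1n\Big)\Big(\delta(s_0)+\Big(\frac{s_J}{\sqrt n}\Big)^{1/2}\Big).$$
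The constant $C$ does not depend on $s_0$ or $J$.

Test functions are taken to vanish on $\{\tau=\infty\}$. Throughout this section,
$$A=M_{s_0}(n)+1/n,\qquad I_a=\{k\in\mathbb Z_{\ge0}:|k-t|\le a^2\}.$$

### 4.1 Occupation estimates

**Lemma 9.** Let $s_0\le a\le b$, let $x,y\ge1$, and put $\bar x=\min(x,\sqrt n)$. Then
$$P_z(\exists k\in I_a:\ k<\tau,\ Z_k\le a)\le CAa^2,\tag{10}$$
$$E_z\#\{k\in I_a:\ k<\tau,\ Z_k\le y\}\le CAa^2y^2,\tag{11}$$
$$E_z\#\{k\in I_a:\ k<\tau,\ Z_k\le4x,\ |Z_k-x|\le b\}\le CAa^2x^2(b/\bar x)^{1/2}.\tag{12}$$

*Proof.* First, $P_z(|\tau-t|\le a^2)\le CAa^2$. For $a^2\le n$, cover the time interval by intervals of length $s_0^2$. For $a^2>n$, use $Aa^2\ge1$.

*Proof of (10).* If $a\le c_0/|r|$, restart the chain at the first time $k$ in question. With probability at least $1/2$ we then have $|\tau-t|\le(H+1)a^2$, so (10) follows from the first estimate. If $a>c_0/|r|$, then $Aa^2\ge c$ and (10) is trivial.

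*Proof of (11).* If $y\le\min(a,c_0/|r|)$, combine (10) with the bound $Cy^2$ on the expected number of visits to $(0,y]$. If $y>a$, use (10) with $y$ in place of $a$, and $\#I_a\le3a^2$. If $y>c_0/|r|$, use $Ay^2\ge c$.

*Proof of (12).* By (11) we may assume $b<c\bar x$, with $c$ as small as we wish. Fix $k\in I_a$ and put $m=\lceil b\bar x\rceil$. Then $|k-m-t|\le\bar x^2\le n$, so $k-m\in I_x$. By (10),
$$P_z(k-m<\tau,\ Z_{k-m}\le y)\le CAy^2\qquad(y\ge x).\tag{13}$$

At heights at least $x/2$, the drift is at most $p(x/2)+|r|\le C/\bar x$ in absolute value. So the total drift from such heights during $m$ steps is at most $C_1b$. Let
$$\Omega=\max_{k-m\le i<j\le k}|\xi_{i+1}+\dots+\xi_j|.$$
This variable is independent of the past at time $k-m$, and $E\Omega^2\le Cm$ by Doob's inequality.

Work on the event $\{k<\tau,\ |Z_k-x|\le b\}$. Consider the first time in $[k-m,k]$ at which $Z\le2x$. It shows that
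$$Z_{k-m}\le2x+\Omega+C_1b\le3x+\Omega.$$

If $\Omega>x/4$, then $Z_{k-m}\le13\Omega$. By (13) and independence, this case has probability at most $CAm\le CAx^2(b/\bar x)$.

If $\Omega\le x/4$, then $Z_i\ge x/2$ throughout $[k-m,k]$. Otherwise the last exception would give $Z_k\le x/2+B+C_1b+x/4<x-b$. Hence $Z_{k-m}\le4x$ and
$$|Z_{k-m}+\xi_{k-m+1}+\dots+\xi_k-x|\le(C_1+1)b.$$
The Kolmogorov–Rogozin inequality [P, Ch. III] states that, for nondegenerate $\xi$ and $b\ge1$,
$$\sup_uP(|\xi_1+\dots+\xi_m-u|\le b)\le Cb/\sqrt m.$$
Together with (13), it bounds the probability of this case by $CAx^2(b/\bar x)^{1/2}$.

Summing over $k\in I_a$ proves (12). ∎

As with (4), estimate (11) implies, for nonincreasing $F\ge0$,
$$E_z\sum_{k\in I_a,\,k<\tau}F(Z_k)\le CAa^2\Big(F(0)+\int_0^\infty yF(y)\,dy\Big).\tag{14}$$

### 4.2 A single scale

**Lemma 10.** Let $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=0$. For $s_0\le s\le\sqrt n$,
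$$\big|E_z[\psi_s(t-\tau);\ Z_{\tau-1}\le s]\big|\le CA\big(e(s)+(s/\sqrt n)^{1/2}\big).$$

*Proof.* **Step 1: a solution of the heat equation.** Let
$$h(u,y)=y(2\pi u^3)^{-1/2}e^{-y^2/2u}\,\mathbf 1\{u>0\}$$
be the Brownian first-passage density. Put $w(\cdot,y)=\psi*h(\cdot,y)$ for $y>0$, and $w(\cdot,0)=\psi$.

The Fourier transform of $w(\cdot,y)$ is $\hat\psi(\theta)e^{-y\sqrt{2i\theta}}$. So $w$ is smooth on $\mathbb R\times[0,\infty)$, all its derivatives are bounded, and $w_u=\frac12w_{yy}$.

Since $\int\psi=0$, the function $\psi$ has a compactly supported primitive $\Psi$, and $w=\Psi*\partial_uh$. The kernel $h$ is smooth away from $(0,0)$ and satisfies $h(\lambda^2u,\lambda y)=\lambda^{-2}h(u,y)$. Therefore
$$|\partial_u^i\partial_y^jw|\le C_{ij}(1+\sqrt{|u|}+y)^{-4-2i-j}.$$

Let $v=E[\xi^2;\eta\le s/2]\in[\frac12,1]$, and set
$$W(u,y)=s^{-2}w\big(u/s^2,\ y/(s\sqrt v)\big),\qquad a(u)=s+\sqrt{|u|},\qquad\rho=a(u)+y.$$
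Then $W_u=\frac v2W_{yy}$, $W(u,0)=\psi_s(u)$, and $W(u,\cdot)=0$ for $u<-Cs^2$. Moreover
$$|\partial_u^i\partial_y^jW|\le C_{ij}\,s^2\rho^{-4-2i-j}.\tag{15}$$
We also have
$$|W(u,y)|\le Cs^2y\rho^{-5}\qquad(y>s).\tag{16}$$
Indeed, if $y\ge a(u)$ or $u\in\operatorname{supp}\psi_s$, then $\rho\le Cy$ and (15) applies. Otherwise $W(u,0)=0$, and we integrate the bound on $W_y$.

**Step 2: the one-step error.** For a step from $y>0$, let $\iota=\mathbf 1\{y'>0\text{ or }y\le s\}$ and
$$\mathcal E(u,y)=E[\iota\,W(u,y+\Delta)]-W(u+1,y).$$
Telescoping along the path gives
$$E_z[\psi_s(t-\tau);Z_{\tau-1}\le s]=W(t,z)+E_z\sum_{k<\tau}\mathcal E(t-k-1,Z_k).\tag{17}$$
Only the terms with $k\le t+Cs^2$ can be nonzero. By (15), $|W(t,z)|\le Cs^2/n^2\le CA(s/\sqrt n)^{1/2}$.

Call the step a *long descent* if $y>s$ and $y'\le y/2$. A long descent forces $\eta\ge y/2>s/2$. For every other step, $\iota=1$, and $\rho$ decreases by at most a factor $2$ along the segment from $y$ to $y+\Delta$.

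Evaluating $W$ and its derivatives at $(u,y)$, put
$$\mathcal R=\iota\,W(u,y+\Delta)-W-W_y\Delta-\tfrac12W_{yy}\Delta^2\mathbf 1\{\eta\le s/2\}.$$
By Taylor's formula, (15) and (16):

* if $\eta\le s/2$, then $|\mathcal R|\le Cs^2\rho^{-7}\eta^3$;
* if $\eta>s/2$ and the step is not a long descent, then $|\mathcal R|\le Cs^2\rho^{-5}\eta$;
* for a long descent, $|\mathcal R|\le Cs^2\rho^{-5}\eta+|W(u,y')|\mathbf 1\{y'>0\}$.

By (3), $|E\Delta|\le q(y)+|r|$ and
$$\big|E[\Delta^2;\eta\le s/2]-v\big|\le s\,(q(y)+|r|).$$
Also $|W(u+1,y)-W-W_u|\le Cs^2\rho^{-8}$, and
$$s^{-2}E[\eta^3;\eta\le s/2]+E[\eta;\eta>s/2]+s^{-3}\le Ce(s)/s.$$
Using $W_u=\frac v2W_{yy}$ and $s\le\rho$, we conclude that
$$|\mathcal E(u,y)|\le Cs^2\rho^{-5}\big(q(y)+\lambda\big)+\mathcal D(u,y),\tag{18}$$
where
$$\lambda=|r|+e(s)/s,\qquad\mathcal D(u,y)=\mathbf 1\{y>s\}\,E\big[|W(u,y')|;\ 0<y'\le y/2\big].$$

**Step 3: summing the first term of (18).** Group the times $k$ according to the value $a\in\{s,2s,4s,\dots\}$ for which $a\le a(t-k-1)<2a$. Each group lies in $I_{2a}$.

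Apply (14) to $F(y)=s^2(a+y)^{-5}(q(y)+\lambda)$, and use $\sum_aa^2(a+y)^{-5}\le C(s+y)^{-3}$. The total contribution to (17) is at most
$$CA\Big(\frac{q(0)+\lambda}s+\int_0^\infty\frac{s^2y\,(q(y)+\lambda)}{(s+y)^3}\,dy\Big)\le CA\big(e(s)+|r|s\big).$$
Here $|r|s\le K(s/\sqrt n)^{1/2}$.

**Step 4: long descents.** Write $x=-\xi$. On the event defining $\mathcal D$, we have $x\ge y/2-B\ge y/4>s/4$ and $|y-x|\le y'+B$. So, for times in the group indexed by $a$,
$$\mathcal D(u,y)\le Cs^2\int_{x>s/4}(a+|y-x|)^{-4}\,\mathbf 1\{y\le4x\}\,P(-\xi\in dx).$$

Fix $x$. Bound $(a+|y-x|)^{-4}$ by $C\sum_bb^{-4}\mathbf 1\{|y-x|\le b\}$, where $b$ runs over $\{2a,4a,\dots\}$. By (12), the expected sum over all times, including the factor $s^2$, is at most
$$CAs^2\sum_a\sum_ba^2b^{-4}x^2(b/\bar x)^{1/2}\le CAx^2(s/\bar x)^{1/2}.$$
Integrating over $x$ gives at most
$$CA\Big(E\big[\xi^2(s/|\xi|)^{1/2};\ |\xi|>s/4\big]+(s/\sqrt n)^{1/2}\Big)\le CA\big(e(s)+(s/\sqrt n)^{1/2}\big).$$
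This completes the proof. ∎

### 4.3 Proof of Proposition 8

Take $\psi=\phi-\phi_2$, so that $\int\psi=0$ and $\psi_{s_j}=\phi_{s_j}-\phi_{s_{j+1}}$. For each $y>0$,
$$\phi_{s_0}-\phi_{s_J}=\sum_{0\le j<J}\psi_{s_j}\mathbf 1\{y\le s_j\}+\sum_{i\ge1}(\phi_{s_0}-\phi_{s_{i\wedge J}})\mathbf 1\{s_{i-1}<y\le s_i\}.$$
Evaluate this at $t-\tau$, with $y=Z_{\tau-1}$, and take expectations.

By Lemma 10, the first sum contributes at most $CA(\delta(s_0)+(s_J/\sqrt n)^{1/2})$.

For the second sum, absorption from a height above $s_{i-1}$ requires $\eta>s_{i-1}$. So for every $s\ge s_0$, (11) gives
$$E_z\big[|\phi_s(t-\tau)|;\ s_{i-1}<Z_{\tau-1}\le s_i\big]\le CAs_i^2P(\eta>s_{i-1}).$$
The sum of the right side over $i\ge1$ is at most $CAE[\eta^2;\eta>s_0]\le CA\delta(s_0)$. ∎

## 5. Proof of Theorem 1

**(a)** Take $\phi\ge\mathbf 1_{[-1,0]}$, and let $C$ be the constant in Proposition 8. Choose $s_0$ large and $\gamma$ small so that $C(\delta(s_0)+\sqrt\gamma)\le1/4$. For $n\ge n_0$ choose $s_J\in(\gamma\sqrt n/2,\gamma\sqrt n]$.

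Since $|\phi_{s_J}|\le\|\phi\|_\infty s_J^{-2}$, Proposition 8 gives
$$M_{s_0}(2n)\le\tfrac14M_{s_0}(n)+C'/n\qquad(n_0\le n\le K^2/r^2).$$
The function $M_{s_0}$ is nonincreasing and at most $1$. Iteration therefore gives $M_{s_0}(n)\le C/n$ for $n\le K^2/r^2$. Hence $\sup_zP_z(\tau=n)\le C/n$.

Conditioning at time $\lfloor n/2\rfloor$ and using (7) gives the other bound in (a).

By the Markov property, $\sup_zP_z(\tau=k)$ is nonincreasing in $k\ge1$. So we also have
$$M_s(n)\le C/n\qquad\text{for all } s\ge1\text{ and }|r|\le K/\sqrt n.\tag{19}$$

**(b)** Work along a sequence (9). Let $s=\sqrt\ell$ and $\phi\in C_c^\infty(\mathbb R)$. For small $\gamma$, choose $s'=2^Js\in(\gamma\sqrt n/2,\gamma\sqrt n]$.

Both $\phi_s(n-\tau)$ and $\phi_{s'}(n-\tau)$ vanish on $\{\tau\le n/2\}$. Condition at time $\lfloor n/2\rfloor$ and apply Proposition 8 with $\lfloor n/4\rfloor$ in place of $n$. By (7) and (19),
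$$\frac{n^{3/2}}{V_r(z)}\,\big|E_z\phi_s(n-\tau)-E_z\phi_{s'}(n-\tau)\big|\le C\big(\delta(s)+\sqrt\gamma\big).$$

Along any subsequence on which $s'/\sqrt n\to\gamma'\in[\gamma/2,\gamma]$, Proposition 7 gives
$$\frac{n^{3/2}}{V_r(z)}\,E_z\phi_{s'}(n-\tau)\to\int\phi_{\gamma'}(1-u)\,\chi_x(u)\,du.$$
As $\gamma\to0$, this integral tends to $\chi_x(1)\int\phi$. Since $\delta(s)\to0$, it follows that
$$\frac{n^{3/2}}{V_r(z)}\,E_z\phi_s(n-\tau)\to\chi_x(1)\int\phi.$$
Approximate $\mathbf 1_{(-1,0]}$ from above and below by smooth functions. Since $\Lambda_r(z,n)\sim V_r(z)n^{-3/2}\chi_x(1)$, this proves (b).

**(c)** Let $m=\lfloor(n-1)/3\rfloor$. We have $P_z(\tau=k)=Q^{k-1}(I-Q)1(z)$. Hence, for $k\ge n$,
$$|P_z(\tau=k)-P_z(\tau=k+1)|\le P_z(\tau>m)\,\|Q^m-Q^{m+1}\|\,\sup_yP_y(\tau=m+1).$$
By (7), Lemma 6 and part (a), this is at most $\varepsilon_n(1+z)n^{-3/2}$, where $\varepsilon_n\to0$ uniformly in $r$ and $z$.

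Choose $\ell\to\infty$ with $\ell=o(n)$ and $\ell\varepsilon_n\to0$. Then
$$P_z(\tau=n)=\ell^{-1}P_z(n\le\tau<n+\ell)+o\big((1+z)n^{-3/2}\big).$$
In the range considered, $\Lambda_r(z,n)\asymp(1+z)n^{-3/2}$. So (c) follows from (b). ∎

## 6. Proof of Theorem 2

The idea is that singular noise lets the position record the time.

Choose a Lebesgue-null Borel set $\mathcal N$ with $\mathcal N=\mathcal N+\mathbb Q$ and $P(\xi\in\mathcal N)=1$. By Fubini's theorem, $P(\xi+\theta\in\mathcal N)=0$ for almost every $\theta$. Choose $\theta_1,\theta_2,\dots$ so that every difference $\theta_i-\theta_j$, $i\ne j$, has this property.

Let $T(y)=\min\{k\ge1:y\in\mathcal N+\theta_k\}$, with $T(y)=0$ if there is no such $k$. Then $T=0$ almost everywhere, and $T(y+\xi)=k$ almost surely whenever $y\in\theta_k+\mathbb Q$.

Fix a rational $c>0$ with $P(\xi<-3c)>0$. Using an enumeration of $\mathbb Q$, choose a Borel function $g_0$ with
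$$0\le g_0(y)\le ce^{-y},\qquad y+g_0(y)\in\theta_{T(y)+1}+\mathbb Q.$$
For $m$ and $L$ to be chosen, set
$$g(y)=g_0(y)+c\,\mathbf 1\Big\{y\le L,\ T(y)\in\bigcup_{j\ge1}[4^j,4^j+m)\Big\}.$$
Both $g_0$ and $g$ satisfy (H2) and (H3). If $T(z)=0$, then almost surely $T(Z_k)=k$ for all $k<\tau$.

Let $n=4^j$ be large. Between times $n/2$ and $n$, the chain moves with drift $g_0$. Apply (10) and (19) to the chain with drift $g_0$. This gives
$$P_z(\tau>n,\ Z_n\le a)\le C_*\,P_z(\tau>n/2)\,(1+a)^2/n\qquad(a\ge0),\tag{20}$$
where $C_*$ does not depend on $m$ or $L$.

Define
$$\Omega_m=\max_{n\le i<k\le n+m}|\xi_{i+1}+\dots+\xi_k|,\qquad G=\sup_{k\ge0}\,(-\xi_{n+1}-\dots-\xi_{n+k}-ck).$$
The variable $G$ is finite almost surely.

Since $g\ge0$, on $\{n<\tau\le n+m\}$ all of $Z_n,\dots,Z_{\tau-1}$ are at most $\Omega_m$. If moreover $\Omega_m\le L$, then the drift at these times is at least $c$, so $Z_n\le G$. On this event, therefore,
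$$Z_n\le\Xi:=\min(G,\Omega_m)+\Omega_m\mathbf 1\{\Omega_m>L\},$$
and $\Xi$ is independent of the past at time $n$.

By finite variance and Doob's inequality, the family $\Omega_m^2/m$ is uniformly integrable. Hence $E\min(G,\Omega_m)^2=o(m)$. Choose $m$ to be a large multiple of $\ell$, and then $L$ large, so that $C_*E(1+\Xi)^2\le m/10$. By (20) and Proposition 7, along $n=4^j$,
$$P_z(n<\tau\le n+m)\le\frac m{10n}P_z(\tau>n/2)\sim\frac{\sqrt2}5\,m\,\Lambda_0(z,n).$$
If the asserted relation held for windows of length $\ell$, the left side would be asymptotic to $m\Lambda_0(z,n)$. This is a contradiction. ∎

## 7. Proof of Theorem 3

**(a)** The sequence $d_n=\|Q^n(I-Q)\|$ is nonincreasing. Apply Lemma 6 with $\varepsilon=1/4$, and let $h=\lfloor\gamma n\rfloor+1$. The identity
$$Q^{2n}(I-Q)=\frac1h\sum_{k=0}^{h-1}(Q^n-Q^{n+k})\,Q^n(I-Q)+\frac1h\,Q^{2n}(I-Q^h)$$
gives $d_{2n}\le d_n/4+2/(\gamma n)$ for large $n$. Hence $d_n=O(1/n)$.

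**(b) Step 1: the diffusion limit.** Let $y/R\to x>0$, and start the chain at $y$. We use the standard diffusion approximation [EK, §7.4]: locally uniform convergence of the rescaled drift and variance, together with Lindeberg's condition, implies weak convergence when the limiting martingale problem is well posed.

Thus, up to its exit from any compact subinterval of $(0,\infty)$, the process $Z_{\lfloor R^2t\rfloor}/R$ converges to the diffusion with generator $\frac{\sigma^2}2\partial_x^2+\frac\mu x\partial_x$. This is a multiple of a Bessel process. It has scale function $x^{2\alpha}$, and its hitting time of $0$ has the law of $x^2/(2\sigma^2G_\alpha)$, where $G_\alpha$ is a Gamma$(\alpha,1)$ variable [GY].

The part of the path after it enters $(0,aR]$ is negligible. Indeed, for any small $\varepsilon$, Lemma 5 shows that absorption follows within $\varepsilon R^2$ steps with probability at least $1-\varepsilon$, provided $a$ is small. The chance of first climbing above $R$ is then at most $2\varepsilon$, because by (2) a chain above $R$ survives $\varepsilon R^2$ steps with probability at least $1/2$. Therefore
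$$\tau/R^2\Rightarrow\frac{x^2}{2\sigma^2G_\alpha}\ \text{ under }P_y,\qquad\Pi_y(R)\to\min(x,1)^{2\alpha}.\tag{21}$$

**Step 2: regular variation.** Write $\Pi=\Pi_z$, and fix $b'\in(2\alpha,b)$. By (21) and the strong Markov property, $\liminf\Pi(2R)/\Pi(R)\ge2^{-2\alpha}$. Hence
$$\Pi(y)\le C\,\Pi(R)(R/y)^{b'}\qquad(1\le y\le R).$$

By Lemma 5, for $y\ge1$ the exit time from $(0,y]$ has geometric tails on the scale $y^2$, uniformly in the starting point. Split the exit time $S=S(R)$ from $(0,R]$ at the dyadic levels $y\in[1,R]$. With Minkowski's inequality for the second bound, we get
$$E_zS\le C\sum_yy^2\,\Pi(y)\le CR^b\,\Pi(R),\qquad(E_zS^b)^{1/b}\le C\sum_yy^2\,\Pi(y)^{1/b}\le CR^2\,\Pi(R)^{1/b}.\tag{22}$$

For fixed $\lambda>0$, uniform integrability of $|\Delta|^b$ now gives
$$P_z(Z_S>(1+\lambda)R)\le E_zS\cdot o(R^{-b})=o(\Pi(R)).$$
So $Z_S/R\to1$ in probability given $Z_S>R$. By (21), $\Pi(\lambda R)/\Pi(R)\to\lambda^{-2\alpha}$ for every $\lambda>1$.

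**Step 3: the tail.** Take $R=\theta\sqrt n$. Then
$$E_z[P_{Z_S}(\tau>n);Z_S>R]\le F(n)\le P_z(S>\theta n)+E_z[P_{Z_S}(\tau>(1-\theta)n);Z_S>R].$$
By (22), $P_z(S>\theta n)\le C\theta^b\,\Pi(R)$. By (21) and Step 2, the limit points of $F(n)/\Pi(\sqrt n)$ lie between
$$\theta^{-2\alpha}P\Big(G_\alpha<\frac{\theta^2}{2\sigma^2}\Big)\quad\text{and}\quad\theta^{-2\alpha}P\Big(G_\alpha<\frac{\theta^2}{2\sigma^2(1-\theta)}\Big)+C\theta^{b-2\alpha}.$$
As $\theta\to0$, both expressions tend to $(2\sigma^2)^{-\alpha}/\Gamma(1+\alpha)$. Therefore
$$F(n)\sim\Pi(\sigma\sqrt{2n})/\Gamma(1+\alpha),$$
and $F$ is regularly varying with index $-\alpha$.

**Step 4: differences.** We have $\nabla^jF(n)=Q^n(I-Q)^j1(z)$. By part (a) and Step 3,
$$|\nabla^jF(n)|\le C_jn^{-j}F(\lfloor n/2\rfloor)\le C_j'n^{-j}F(n).\tag{23}$$

Suppose that $G=\nabla^jF$ satisfies $G(n)\sim c_jn^{-j}F(n)$ with $c_j>0$. This is true for $j=0$. For $h=\lfloor\gamma n\rfloor$, estimate (23) with $j+2$ in place of $j$ gives
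$$G(n)-G(n+h)=h\nabla G(n)+O\big(h^2n^{-2}G(n)\big).$$
Since $G$ is regularly varying with index $-\alpha-j$,
$$\frac{n\nabla G(n)}{G(n)}=\frac{1-(1+\gamma)^{-\alpha-j}}\gamma+O(\gamma)+o(1).$$
Let $n\to\infty$ and then $\gamma\to0$. The claim follows for $j+1$, with $c_{j+1}=(\alpha+j)c_j$. Finally, $P_z(\tau=n)=\nabla F(n-1)$. ∎
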